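\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Weak uniqueness for degenerate SDEs with linear drift\\ by elementary $L^2$ estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Priola's theorem on uniqueness in law for SDEs of hypoelliptic Ornstein--Uhlenbeck type with a merely continuous diffusion coefficient. No singular integrals are used: the analysis rests on Plancherel's theorem and H\"older's inequality. We show that the total variation distance between the marginals of two solutions does not increase in time, and that it tends to zero at the initial time. The localization lemmas we need are proved in an appendix.
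\end{abstract}

\section{Introduction}

We consider the possibly degenerate SDE
\begin{equation}\label{sde}
dZ_t = AZ_t\,dt + Jb_0(Z_t)\,dt + JB_0(Z_t)\,dW_t,\qquad t\ge0,
\end{equation}
in $\R^d$. Here $A$ is a real $d\times d$ matrix, $1\le d_0\le d$, and $J:\R^{d_0}\to\R^d$ is the embedding $Jx=(x,0)$. The function $b_0$ takes values in $\R^{d_0}$, the matrix $B_0(z)$ has $d_0$ rows, and $W$ is a finite dimensional Wiener process. Priola \cite{Pr} proved that, under Hypothesis \ref{hy} below, the martingale problem for \eqref{sde} is well-posed as soon as it has a solution from every point (Theorem \ref{main}). Our purpose is to give an elementary proof of this result.

For $d_0=d$ the theorem is due to Stroock and Varadhan \cite{SV}. They first treat almost constant diffusion matrices by Calder\'on--Zygmund estimates in $L^p$, and then localize. The exponent $p$ has to be large, so that the resolvent maps $L^p$ into bounded functions. The space $L^2$ suffices for their argument only in the lowest dimensions (see the exercises in Section 7.3 of \cite{SV}). The proof in \cite{Pr} has the same structure. It depends on the global $L^p$ estimates of Bramanti, Cupini, Lanconelli and Priola \cite{BCLP}, which come from singular integrals on a non-homogeneous Lie group. The related uniqueness theorems of Brunick \cite{Br} and Menozzi \cite{Me2}, which allow certain nonlinear drifts, also go through Calder\'on--Zygmund estimates; see \cite{CZ,HMP} for further $L^p$ theory. The method of Bass and Perkins \cite{BP}, adapted to degenerate equations in \cite{Me1}, avoids singular integrals, but these papers assume H\"older continuous coefficients.

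We keep the reduction to almost constant matrices and replace the central part of the proof. It now consists of three observations.
\begin{itemize}
\item[(a)] The marginals of any solution satisfy an $L^2$ estimate with a power of $t$ as a weight. In particular they are square integrable away from $t=0$.
\item[(b)] Uniqueness in $L^2$ is immediate. Applied to the mass which two solutions share at a time $s>0$, it shows that the total variation distance between their marginals is non-increasing.
\item[(c)] By the estimate in (a), two solutions with the same starting point are, on average over a short time interval, close in total variation to the same Gaussian laws. So the distance in (b) is zero.
\end{itemize}
Besides the $L^p$ estimates, this removes the study of the resolvent, the sharp asymptotics of the covariance matrix and the Euler approximations used in \cite{Pr}. Only textbook results are quoted.

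To our knowledge the argument (a)--(c) is new, but several of its ingredients are not. Lemma \ref{schur} is a form of the known $L^2$ maximal regularity; for direct treatments of the $L^2$ case see \cite{AB,HMP,NZ}. Characteristic functions are used to compare a diffusion with a Gaussian in \cite{FP}, and to prove uniqueness for smooth symbols in \cite{KK}. Mollifying a law to make an a priori bound finite is a familiar device in the non-degenerate theory. Taking the common part of two laws goes back to Doeblin, and weighting a solution by a function of its past is the method of Theorem 4.4.2 in \cite{EK}. Section 4 and the appendix follow the ideas of \cite{SV,Pr}.

Section 2 contains the statement. Section 3, the core of the paper, treats almost constant diffusion matrices. The general case is deduced in Section 4, using two lemmas from the appendix.

\paragraph{Basic assumptions.} These are the assumptions of \cite{Pr}.

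\begin{hypothesis}\label{hy}
(i) $Q_0(z)=B_0(z)B_0(z)^*$ is positive definite for every $z\in\R^d$.

(ii) The columns of the matrices $J,AJ,A^2J,\dots$ span $\R^d$.

(iii) $B_0$ is continuous, and $b_0$ is Borel and locally bounded.
\end{hypothesis}

Writing $D_x$ for the gradient in the first $d_0$ variables, the generator of \eqref{sde} is
\begin{equation}\label{gen}
\cL f(z)=\tfrac12\Tr\big(Q_0(z)D_x^2f(z)\big)+\lan Az,Df(z)\ran+\lan b_0(z),D_xf(z)\ran .
\end{equation}
Its domain is the space $C_K^2$ of compactly supported $C^2$ functions on $\R^d$.

\paragraph{An example.} Take $dX_t=b_0(X_t,Y_t)\,dt+B_0(X_t,Y_t)\,dW_t$ and $dY_t=X_t\,dt$ in $\R^2$. For $b_0=0$ and $B_0=1$, the $L^2$ norm of the transition density is a constant times $1/t$. Thus an unweighted $L^2$ estimate in space and time fails even here, whereas the weight $t$ restores it.

\paragraph{Notations.} We write $|\cdot|$ for the Euclidean norm of vectors and the Hilbert--Schmidt norm of matrices, real or complex. An absolutely continuous measure is identified with its density. The norm of $L^2(\R^d)$ is $\|\cdot\|_2$, and $\|\cdot\|_1$ is the total variation norm (the $L^1$ norm for densities). The Fourier transform is $\hat\nu(\xi)=\int e^{i\lan\xi,v\ran}\nu(dv)$.

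\section{Basic definitions and main result}

Let $Z$ be the coordinate process on $\Omega=C([0,\infty);\R^d)$ and let $\cF_t=\sigma(Z_s:s\le t)$. For a bounded stopping time $\tau$, the $\sigma$-algebra $\cF_\tau$ is generated by the stopped path $Z_{\cdot\wedge\tau}$ (\cite{SV}, Lemma 1.3.3). The exit time from an open set $U$ is denoted by $\tau_U$.

\begin{definition}
A probability $P$ on $\Omega$ is a \emph{solution} of the martingale problem for $\cL$ if
\[
N^f_t=f(Z_t)-\int_0^t\cL f(Z_s)\,ds
\]
is a $P$-martingale for every $f\in C_K^2$. We write $\cS(z)$ for the set of solutions with $Z_0=z$ a.s. The problem is \emph{well-posed} if, for each probability $\mu$ on $\R^d$, there is exactly one solution under which $Z_0$ has law $\mu$.
\end{definition}

We recall two standard facts. First, $P$ is a solution if and only if
\begin{equation}\label{semi}
Z_t=Z_0+\int_0^t\big(AZ_s+Jb_0(Z_s)\big)ds+JM_t,
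\end{equation}
where $M$ is a continuous local martingale in $\R^{d_0}$ with covariation $\int_0^tQ_0(Z_s)\,ds$ (\cite{KS}, Section 5.4). Note that \eqref{semi} determines $M$ as a function of the path, independently of $P$. Second, an SDE with continuous coefficients of at most linear growth has a weak solution from every point (Skorokhod's theorem; \cite{IW}, Theorems IV.2.3 and IV.2.4).

\begin{theorem}[Priola \cite{Pr}]\label{main}
Assume Hypothesis \ref{hy}, and suppose that $\cS(z)\neq\emptyset$ for every $z\in\R^d$. Then the martingale problem for $\cL$ is well-posed.
\end{theorem}

We begin with the operator $\cL_1$ obtained from \eqref{gen} by setting $b_0=0$.

\section{The martingale problem for $\cL_1$ with an almost constant diffusion matrix}

In this section $A$ satisfies (ii) of Hypothesis \ref{hy}, and $Q$ is a fixed symmetric positive definite $d_0\times d_0$ matrix. The positive constants $c,C,C_1,C_2$ depend only on $A$ and $Q$.

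\begin{theorem}\label{small}
There is $\eps_0=\eps_0(A,Q)>0$ such that, if Hypothesis \ref{hy} holds and $|Q_0(z)-Q|\le\eps_0$ for all $z\in\R^d$, then the martingale problem for $\cL_1$ is well-posed.
\end{theorem}

\subsection{Estimates for the Gaussian kernel}

For $\xi\in\R^d$ and $0\le s\le t$ put
\[
p_t=J^*e^{-tA^*}\xi,\qquad q_t=\tfrac12\lan Qp_t,p_t\ran,
\]
\[
g(s,t)=\exp\Big(-\int_s^tq_r\,dr\Big),\qquad K(s,t)=\tfrac12|p_s|^2g(s,t).
\]
The variable $\xi$ is usually omitted. We have $g(0,t)=\hat\gamma_t$, where $\gamma_t$ is the centred Gaussian law with covariance
\[
\Gamma_t=\int_0^te^{-rA}JQJ^*e^{-rA^*}dr.
\]
For $t>0$ this matrix is positive definite. Indeed, if $\lan\Gamma_t\xi,\xi\ran=0$, then $p$ vanishes on $[0,t]$. Differentiating at $0$ gives $(A^jJ)^*\xi=0$ for all $j\ge0$, so $\xi=0$ by (ii).

\begin{lemma}\label{gauss}
There is $m=m(A,Q)>0$ such that, for $0\le s<t\le1$ and every probability density $u$ on $\R^d$,
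\begin{gather}
\|g(s,t)\|_2\le C(t-s)^{-m},\label{g2}\\
\|u-\gamma_t\|_1^4\le C\,t^{2m}\|u-\gamma_t\|_2^2.\label{l1l2}
\end{gather}
\end{lemma}

\begin{proof}
The function $t\mapsto\det\Gamma_t$ is analytic on $\R$ and positive for $t>0$. Let $4m$ be the order of its zero at $0$. Then $ct^{4m}\le\det\Gamma_t\le Ct^{4m}$ on $[0,1]$. Since $g(s,t)(\xi)=\hat\gamma_{t-s}(e^{-sA^*}\xi)$, we have
\[
\|g(s,t)\|_2^2=\pi^{d/2}e^{s\Tr A}(\det\Gamma_{t-s})^{-1/2},
\]
which gives \eqref{g2}. Next, $(\gamma_t-u)^+$ is bounded both by $\gamma_t$ and by $|u-\gamma_t|$. By H\"older's inequality,
\[
\tfrac12\|u-\gamma_t\|_1=\int(\gamma_t-u)^+\le\int\gamma_t^{1/2}|u-\gamma_t|^{1/2}
\le\Big(\int\gamma_t^{2/3}\Big)^{3/4}\|u-\gamma_t\|_2^{1/2}.
\]
As $\int\gamma_t^{2/3}=C(\det\Gamma_t)^{1/6}$, we get \eqref{l1l2}.
\end{proof}

\begin{lemma}\label{schur}
For every $\xi\in\R^d$, $0\le s\le t\le 1$, $T\in(0,1]$ and Borel $h\ge0$,
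\begin{gather}
\int_0^sK(r,t)\,dr\le C\,g(s,t),\label{k1}\\
\int_0^T\Big(\int_0^tK(r,t)h(r)\,dr\Big)^2dt\le C\int_0^Th(r)^2\,dr.\label{k2}
\end{gather}
\end{lemma}

\begin{proof}
We have $K(r,t)\le Cq_r\,g(r,t)=C\partial_rg(r,t)$, whence \eqref{k1}. We claim that
\begin{equation}\label{ode}
\int_s^t|p_r|^2dr\ge c\,(t-s)|p_s|^2 .
\end{equation}
Let $\ell=t-s$ and let $y(r)$ be a component of $p_{s+\ell r}$. By the Cayley--Hamilton theorem, $y$ solves the linear equation $\chi_\ell(d/dr)y=0$, where $\chi_\ell(\lambda)=\det(\lambda I+\ell A)$ is monic of degree $d$. For solutions of this equation, $\int_0^1y^2dr$ depends continuously on $\ell\in[0,1]$ and on the vector $(y(0),\dots,y^{(d-1)}(0))$, and it is positive when this vector has norm one. By compactness and homogeneity, $\int_0^1y^2dr\ge c\,y(0)^2$. Summing over the components gives \eqref{ode}.

By \eqref{ode}, $K(r,t)\le|p_r|^2e^{-c(t-r)|p_r|^2}$, so $\int_r^1K(r,t)\,dt\le C$. By \eqref{k1} with $s=t$ and the Cauchy--Schwarz inequality,
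\[
\Big(\int_0^tK(r,t)h(r)\,dr\Big)^2\le C\int_0^tK(r,t)h(r)^2\,dr .
\]
Integrating in $t$ we obtain \eqref{k2}.
\end{proof}

\subsection{An estimate for the marginals of an It\^o process}

On some filtered probability space, let $W$ be a $d_0$-dimensional Wiener process. Let $\alpha$ be a bounded progressively measurable process with values in the symmetric non-negative $d_0\times d_0$ matrices, and set
\begin{equation}\label{V}
V_t=\int_0^te^{-rA}J\alpha_r^{1/2}\,dW_r .
\end{equation}
Let $F$ be a bounded random variable, measurable with respect to the past at time $s$. For $t\ge s$ define
\[
\varphi_t(\xi)=E\big[Fe^{i\lan\xi,V_t\ran}\big],\qquad
H_t(\xi)=E\big[F(\alpha_t-Q)e^{i\lan\xi,V_t\ran}\big].
\]
The martingale $\lan\xi,V\ran$ has quadratic variation $\int_0^t\lan\alpha_rp_r,p_r\ran dr$. By It\^o's formula, $\varphi$ is Lipschitz in $t$ and $\partial_t\varphi_t=-q_t\varphi_t-\frac12p_t^*H_tp_t$ for a.e.\ $t$. Hence
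\begin{equation}\label{duh}
\varphi_t=g(s,t)\varphi_s-\frac12\int_s^tg(r,t)\,p_r^*H_rp_r\,dr .
\end{equation}
The modulus of the last term is at most $\int_s^tK(r,t)|H_r|\,dr$.

\begin{proposition}\label{key}
There is $\eps_1=\eps_1(A,Q)>0$ with the following property. If $|\alpha_t-Q|\le\eps\le\eps_1$ for all $t$, then the law $\mu_t$ of $V_t$ belongs to $L^2(\R^d)$ for a.e.\ $t\in(0,1)$, and for every $T\in(0,1]$
\begin{gather}
\int_0^Tt^{2m}\|\mu_t-\gamma_t\|_2^2\,dt\le C\eps^2T,\label{w2}\\
\frac1T\int_0^T\|\mu_t-\gamma_t\|_1\,dt\le C\sqrt\eps .\label{tv}
\end{gather}
\end{proposition}

\begin{proof}
Take $s=0$ and $F=1$ in \eqref{duh}, and put $\psi_t=\varphi_t-g(0,t)=\hat\mu_t-\hat\gamma_t$. We split the integral at $t/2$. For $r\le t/2$ we use $|H_r|\le\eps$ and \eqref{k1}. For $r\ge t/2$ we use $t^m\le2^mr^m$. This gives
\begin{equation}\label{split}
t^m|\psi_t|\le C\eps\,t^mg(t/2,t)+2^m\int_0^tK(r,t)\,r^m|H_r|\,dr .
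\end{equation}
For $\delta>0$ consider the norm
\[
[u]_\delta=\Big(\int_0^T\!\!\int_{\R^d}t^{2m}|u_t(\xi)|^2e^{-\delta|\xi|^2}d\xi\,dt\Big)^{1/2}.
\]
Since $|\psi|\le2$, we have $[\psi]_\delta<\infty$. Apply \eqref{g2} to the first term on the right of \eqref{split}, and \eqref{k2}, for each fixed $\xi$, to the second. We find
\[
[\psi]_\delta\le C\eps\sqrt T+C[H]_\delta .
\]
Let $\rho$ be the density of $N(0,\delta I)$. Then $H_te^{-\delta|\xi|^2/2}$ and $\varphi_te^{-\delta|\xi|^2/2}$ are the Fourier transforms of
\[
v\mapsto E\big[(\alpha_t-Q)\rho(v-V_t)\big]\qquad\text{and}\qquad v\mapsto E\big[\rho(v-V_t)\big].
\]
At every $v$, the norm of the first function is at most $\eps$ times the second. By Plancherel's theorem and \eqref{g2},
\[
[H]_\delta\le\eps[\varphi]_\delta\le\eps[\psi]_\delta+C\eps\sqrt T .
\]
Therefore $[\psi]_\delta\le C_1\eps(\sqrt T+[\psi]_\delta)$. With $\eps_1=1/(2C_1)$ we get $[\psi]_\delta\le2C_1\eps\sqrt T$ for all $\delta>0$. Letting $\delta\downarrow0$, we see that $\hat\mu_t$, and hence $\mu_t$, is in $L^2$ for a.e.\ $t$, and that \eqref{w2} holds. Finally, \eqref{l1l2} and \eqref{w2} give $T^{-1}\int_0^T\|\mu_t-\gamma_t\|_1^4\,dt\le C\eps^2$, and \eqref{tv} follows by Jensen's inequality.
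\end{proof}

\subsection{Proof of Theorem \ref{small}}

Solutions exist from every point by Skorokhod's theorem. By Lemma \ref{patch}, applied with the single open set $U=\R^d$, it suffices to show that two solutions $P^1,P^2$ starting from the same point $z$ agree on $\cF_1$.

Set $V_t=e^{-tA}Z_t-z$. By \eqref{semi}, $dV_t=e^{-tA}J\,dM_t$. Under each $P^j$, the process $W=\int Q_0(Z)^{-1/2}dM$ is a Wiener process by L\'evy's theorem. So $V$ has the form \eqref{V} with
\[
\alpha_t=Q_0(Z_t)=a_t(V_t),\qquad a_t(v)=Q_0\big(e^{tA}(z+v)\big).
\]
Let $\mu^j_t$ be the law of $V_t$ under $P^j$, and put $\Delta(t)=\|\mu_t^1-\mu_t^2\|_1$. We require $\eps_0\le\eps_1$. Then \eqref{w2} and \eqref{g2} yield
\begin{equation}\label{away}
\int_s^1\|\mu_t^j\|_2^2\,dt<\infty,\qquad 0<s<1,\quad j=1,2 .
\end{equation}

\smallskip\noindent
\textit{Step 1. Let $0<s<1$, let $F^1,F^2:\Omega\to[0,1]$ be $\cF_s$-measurable, and define $\nu_t^j(B)=E^j[F^j1_B(V_t)]$. If $\nu^1_s=\nu_s^2$, then $\nu_t^1=\nu_t^2$ for all $t\in[s,1]$.}

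\smallskip
Put $w_t=\nu_t^1-\nu_t^2$. Since $0\le\nu_t^j\le\mu_t^j$, \eqref{away} shows that $\int_s^1\|w_t\|_2^2\,dt<\infty$. Write \eqref{duh} for $(P^1,F^1)$ and for $(P^2,F^2)$, and subtract. As $w_s=0$,
\[
|\hat w_t|\le\int_s^tK(r,t)\,|H_r^1-H_r^2|\,dr .
\]
Here $H_r^1-H_r^2$ is the Fourier transform of $(a_r-Q)w_r$. By \eqref{k2} and Plancherel's theorem,
\[
\int_s^1\|w_t\|_2^2\,dt\le C_2\,\eps_0^2\int_s^1\|w_t\|_2^2\,dt .
\]
We now fix $\eps_0\in(0,\eps_1]$ with $C_2\eps_0^2<1$. Then $w_t=0$ for a.e.\ $t\in[s,1]$. Since $t\mapsto\hat w_t(\xi)$ is continuous, this holds for all $t\in[s,1]$.

\medskip\noindent
\textit{Step 2. The function $\Delta$ is non-increasing on $(0,1]$.}

\smallskip
Let $0<s<t\le1$. The measure $\kappa=\mu_s^1\wedge\mu_s^2$ has mass $1-\Delta(s)/2$. Let $k_j:\R^d\to[0,1]$ be its density with respect to $\mu_s^j$, and take $F^j=k_j(V_s)$. Then $\nu_s^1=\kappa=\nu_s^2$, so $\nu_t^1=\nu_t^2$ by Step 1. Consequently
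\[
\mu_t^1-\mu_t^2=(\mu_t^1-\nu_t^1)-(\mu_t^2-\nu_t^2)
\]
is the difference of two non-negative measures, each of mass $E^j[1-F^j]=\Delta(s)/2$. Thus $\Delta(t)\le\Delta(s)$.

\medskip\noindent
\textit{Step 3. $\Delta=0$ on $(0,1]$.}

\smallskip
We use Proposition \ref{key} again, now with $Q_0(z)$ in place of $Q$. Let $\gamma_t^z$ and $C_z$ be the corresponding Gaussian laws and constant. Fix $0<\eps\le\eps_1(A,Q_0(z))$ and let
\[
\zeta=\inf\{t\ge0:\ |Q_0(Z_t)-Q_0(z)|\ge\eps\}.
\]
Since $Q_0$ is continuous, $\zeta>0$ a.s.\ under both measures. Put $\alpha_t'=\alpha_t$ for $t<\zeta$ and $\alpha'_t=Q_0(z)$ for $t\ge\zeta$. The process $V'$ defined by \eqref{V} with $\alpha'$ satisfies \eqref{tv}, and it coincides with $V$ up to time $\zeta$. Therefore
\[
\frac1T\int_0^T\|\mu_r^j-\gamma_r^z\|_1\,dr\le2P^j(\zeta\le T)+C_z\sqrt\eps .
\]
For $0<T\le t\le1$, Step 2 now gives
\[
\Delta(t)\le\frac1T\int_0^T\Delta(r)\,dr\le2P^1(\zeta\le T)+2P^2(\zeta\le T)+2C_z\sqrt\eps .
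\]
Letting $T\downarrow0$ and then $\eps\downarrow0$, we get $\Delta(t)=0$.

\medskip\noindent
\textit{Step 4. For $0<t_1<\dots<t_n\le1$, the vector $(V_{t_1},\dots,V_{t_n})$ has the same law under $P^1$ and $P^2$.}

\smallskip
The case $n=1$ is Step 3. To pass from $n-1$ to $n$, apply Step 1 with $s=t_{n-1}$ and $F^1=F^2=\prod_{k<n}1_{B_k}(V_{t_k})$, where the $B_k$ are Borel sets. The condition $\nu_s^1=\nu_s^2$ holds by the induction hypothesis. Hence $P^1=P^2$ on $\cF_1$. \qed

\section{Proof of Theorem \ref{main}}

Fix $z_*\in\R^d$ and put $Q=Q_0(z_*)$. Choose an open ball $U$ centred at $z_*$ such that $|Q_0-Q|\le\eps_0(A,Q)$ on $\overline U$, and let $\tau=\tau_U\wedge1$. Such balls cover $\R^d$. By Lemma \ref{patch} it suffices to show that, for $z\in U$, any $P^1,P^2\in\cS(z)$ agree on $\cF_\tau$.

Let $\pi$ be the nearest point projection onto $\overline U$, and define
\[
\tilde\cL f(z)=\tfrac12\Tr\big(Q_0(\pi(z))D_x^2f(z)\big)+\lan Az,Df(z)\ran .
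\]
The martingale problem for $\tilde\cL$ is well-posed by Theorem \ref{small}.

We remove the drift $b_0$ up to time $\tau$. The process $\beta_t=Q_0(Z_t)^{-1}b_0(Z_t)1_{\{t<\tau\}}$ is bounded. With $M$ as in \eqref{semi}, put
\[
\Lambda=\exp\Big(-\int_0^\tau\lan\beta_t,dM_t\ran-\frac12\int_0^\tau\lan Q_0(Z_t)\beta_t,\beta_t\ran\,dt\Big).
\]
We construct the stochastic integral under the solution $P=(P^1+P^2)/2$, as an $L^2(P)$ limit of elementary integrals stopped at $\tau$. Since $P^j\le2P$, we obtain a single positive $\cF_\tau$-measurable function $\Lambda$ which serves for both $P^1$ and $P^2$.

The stochastic integral has bounded quadratic variation, so each $\Lambda P^j$ is a probability. By Girsanov's theorem, $M_t+\int_0^{t\wedge\tau}b_0(Z_s)\,ds$ is a local martingale under $\Lambda P^j$, with the same covariation as $M$. By \eqref{semi} and It\^o's formula,
\[
f(Z_{t\wedge\tau})-\int_0^{t\wedge\tau}\tilde\cL f(Z_s)\,ds
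\]
is a bounded $\Lambda P^j$-martingale for every $f\in C_K^2$. By Lemma \ref{glue}, both $\Lambda P^1$ and $\Lambda P^2$ agree on $\cF_\tau$ with the unique solution for $\tilde\cL$ starting from $z$. Dividing by $\Lambda$, we conclude that $P^1=P^2$ on $\cF_\tau$. \qed

\begin{remark}
The proof shows that Theorem \ref{main} remains true without condition (ii). Indeed, the span $\mathcal H$ of the columns of $J,AJ,A^2J,\dots$ is invariant under $A$, and every process of the form \eqref{V} takes values in $\mathcal H$. Since (ii) holds in $\mathcal H$, Sections 3.1 and 3.2 apply with $(\mathcal H,A|_{\mathcal H})$ in place of $(\R^d,A)$. In Section 3.3 we regard $a_t$ as a function on $\mathcal H$, and nothing else changes.
\end{remark}

\appendix

\section{Appendix: two localization lemmas}

The arguments below are classical (see Chapter 6 of \cite{SV}, Chapter 4 of \cite{EK} and the appendix of \cite{Pr}). We include them because our coefficients are unbounded. Here $\cL$ is any operator of the form \eqref{gen} with Borel, locally bounded coefficients.

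\subsection{Preliminary facts}

Each $N^f$ is continuous in $t$ and bounded on bounded time intervals. Hence $P$ is a solution if and only if $E^P\eta=0$ for all $\eta$ in a fixed countable family of bounded functions
\[
\eta=(N_t^f-N_s^f)1_G .
\]
It is enough to take $s<t$ rational, $G$ in a countable algebra generating $\cF_s$, and, for each $n$, $f$ in a countable $C^2$-dense subset of the $C^2$ functions supported in $\{|z|\le n\}$. This has two consequences.

(A) The solutions form a Borel subset of the Polish space of probabilities on $\Omega$.

(B) Let $P$ be a solution, $\tau$ a bounded stopping time and $\theta_\tau=Z_{\tau+\cdot}$ the shifted path. Then, outside a $P$-null set in $\cF_\tau$, the regular conditional law of $\theta_\tau$ given $\cF_\tau$ belongs to $\cS(Z_\tau)$. Indeed, $\eta\circ\theta_\tau=(N^f_{\tau+t}-N^f_{\tau+s})1_G(\theta_\tau)$ and $1_G(\theta_\tau)$ is $\cF_{\tau+s}$-measurable. So $E^P[\eta\circ\theta_\tau\,|\,\cF_\tau]=0$ by optional stopping.

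\subsection{Patching and extension}

\begin{lemma}\label{patch}
Suppose that $\cS(z)\ne\emptyset$ for every $z$. Suppose also that $\R^d$ is covered by open sets $U$ such that, for each $z\in U$, all elements of $\cS(z)$ agree on $\cF_{\tau_U\wedge1}$. Then the martingale problem is well-posed, and the solution $P_z$ starting from $z$ is a Borel function of $z$.
\end{lemma}

\begin{proof}
\textit{Uniqueness.} The function $R(z)=\frac12\sup_U\big(1\wedge\dist(z,U^c)\big)$ is positive and Lipschitz. Put
\[
\sigma=1\wedge\inf\{t\ge0:\ |Z_t-Z_0|\ge R(Z_0)\}.
\]
For each $z$, the closed ball of centre $z$ and radius $R(z)$ lies in some $U$ of the cover. Hence all elements of $\cS(z)$ agree on $\cF_\sigma$.

Define bounded stopping times by $\tau_0=0$ and $\tau_{n+1}=\tau_n+\sigma\circ\theta_{\tau_n}$. They tend to infinity on every path. Otherwise $\tau_n\to T<\infty$, and $|Z_{\tau_{n+1}}-Z_{\tau_n}|=R(Z_{\tau_n})$ for large $n$, which gives $R(Z_T)=0$.

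Let $P,P'$ be solutions with the same initial law, so that they agree on $\cF_{\tau_0}$. Suppose that they agree on $\cF_{\tau_n}$. By (B), outside a common null set, both conditional laws of $\theta_{\tau_n}$ given $\cF_{\tau_n}$ belong to $\cS(Z_{\tau_n})$, and so they agree on $\cF_\sigma$. The path stopped at $\tau_{n+1}$ is the concatenation of the path stopped at $\tau_n$ with $\theta_{\tau_n}$ stopped at $\sigma\circ\theta_{\tau_n}$. Therefore $P=P'$ on $\cF_{\tau_{n+1}}$. By induction, and since $\tau_n\to\infty$, we get $P=P'$.

\textit{Existence.} The Dirac measures form a closed set, so $\{P_z:z\in\R^d\}$ is Borel by (A). The map $P_z\mapsto z$ is continuous and injective on this set. An injective Borel map between Borel subsets of Polish spaces has a Borel inverse (\cite{Ke}, Corollary 15.2). Thus $z\mapsto P_z$ is Borel, and $\int P_z\,\mu(dz)$ is a solution with initial law $\mu$.
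\end{proof}

\begin{lemma}\label{glue}
Suppose that the martingale problem is well-posed. Let $U$ be open, $\tau=\tau_U\wedge1$, and let $P$ be a probability on $\Omega$ under which $N^f_{\cdot\wedge\tau}$ is a martingale for every $f\in C_K^2$. Then $P$ agrees on $\cF_\tau$ with a solution.
\end{lemma}

\begin{proof}
By Lemma \ref{patch}, $z\mapsto P_z$ is Borel. Draw $\omega$ according to $P$, and then $\omega'$ according to $P_{Z_\tau(\omega)}$. Let $\tilde P$ be the law of the path equal to $\omega(t)$ for $t\le\tau(\omega)$ and to $\omega'(t-\tau(\omega))$ afterwards. This path has the same value of $\tau$ as $\omega$, so $\tilde P=P$ on $\cF_\tau$. For $s<t$, $G\in\cF_s$ and $N=N^f$, write
\[
(N_t-N_s)1_G=(N_{t\wedge\tau}-N_{s\wedge\tau})1_{G\cap\{\tau>s\}}+(N_{t\vee\tau}-N_{s\vee\tau})1_G .
\]
The first term is $\cF_\tau$-measurable, so its $\tilde P$-mean equals its $P$-mean, which is zero. For the second term, fix $\omega$ and put $s'=(s-\tau(\omega))^+$, $t'=(t-\tau(\omega))^+$. On the concatenated path this term equals $(N_{t'}-N_{s'})(\omega')$ times a bounded $\cF_{s'}$-measurable function of $\omega'$. Its mean under $P_{Z_\tau(\omega)}$ is therefore zero. Hence $\tilde P$ is a solution.
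\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} P. Alphonse, J. Bernier, Smoothing properties of fractional Ornstein--Uhlenbeck semigroups and null-controllability, arXiv:1810.02629.

\bibitem{BP} R. F. Bass, E. Perkins, A new technique for proving uniqueness for martingale problems, Ast\'erisque 327 (2009), 47--53.

\bibitem{BCLP} M. Bramanti, G. Cupini, E. Lanconelli, E. Priola, Global $L^p$ estimates for degenerate Ornstein--Uhlenbeck operators, Math. Z. 266 (2010), 789--816.

\bibitem{Br} G. Brunick, Uniqueness in law for a class of degenerate diffusions with continuous covariance, Probab. Theory Related Fields 155 (2013); arXiv:1105.1821.

\bibitem{CZ} Z.-Q. Chen, X. Zhang, Propagation of regularity in $L^p$-spaces for Kolmogorov type hypoelliptic operators, arXiv:1706.02181.

\bibitem{EK} S. N. Ethier, T. G. Kurtz, Markov Processes: Characterization and Convergence, Wiley, 1986.

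\bibitem{FP} N. Fournier, J. Printems, Absolute continuity for some one-dimensional processes, Bernoulli 16 (2010), 343--360.

\bibitem{HMP} L. Huang, S. Menozzi, E. Priola, $L^p$ estimates for degenerate non-local Kolmogorov operators, arXiv:1607.08718.

\bibitem{IW} N. Ikeda, S. Watanabe, Stochastic Differential Equations and Diffusion Processes, 2nd ed., North-Holland, 1989.

\bibitem{KK} J. Kallsen, P. Kr\"uhner, On uniqueness of solutions to martingale problems --- counterexamples and sufficient criteria, arXiv:1607.02998.

\bibitem{KS} I. Karatzas, S. E. Shreve, Brownian Motion and Stochastic Calculus, 2nd ed., Springer, 1991.

\bibitem{Ke} A. S. Kechris, Classical Descriptive Set Theory, Springer, 1995.

\bibitem{Me1} S. Menozzi, Parametrix techniques and martingale problems for some degenerate Kolmogorov equations, Electron. Commun. Probab. 16 (2011); arXiv:1011.1824.

\bibitem{Me2} S. Menozzi, Martingale problems for some degenerate Kolmogorov equations, Stochastic Process. Appl. 128 (2018); arXiv:1404.0461.

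\bibitem{NZ} L. Niebel, R. Zacher, Kinetic maximal $L^2$-regularity for the (fractional) Kolmogorov equation, arXiv:2006.11531.

\bibitem{Pr} E. Priola, On weak uniqueness for some degenerate SDEs by global $L^p$ estimates, Potential Anal. 42 (2015); arXiv:1305.7174.

\bibitem{SV} D. W. Stroock, S. R. S. Varadhan, Multidimensional Diffusion Processes, Springer, 1979.

\end{thebibliography}

\end{document}
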